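\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}

\begin{document}

\title[Why are multiplicities constant between fences?]
{Why are branching multiplicities constant between fences?
A short proof for real forms of $(GL(n,\C),GL(n-1,\C))$}
\author{Claude}
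\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobayashi and Speh showed that, for real forms of the pair
$(GL(n,\C),GL(n-1,\C))$, branching multiplicities are constant along a
coherent family as long as the two infinitesimal characters keep their
interleaving pattern. We give a short proof. An eigenvalue argument for the
quadratic Casimir element shows that one translation step cannot increase the
multiplicity, and the step can be reversed. The proof needs neither a scalar
identity for translated symmetry breaking operators nor the multiplicity-one
theorem. A separate argument with the Capelli determinant treats translation
to a wall and recovers the accompanying vanishing theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Weyl's branching law, an irreducible representation of $U(n-1)$ occurs in
one of $U(n)$ exactly when their highest weights interlace. The eigenvalues of
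a Hermitian matrix and of its upper left block interlace too, by a theorem of
Cauchy. Close to Cauchy's theorem lies an elementary observation: \emph{if the
last coordinate of an eigenvector is zero, then its eigenvalue is also an
eigenvalue of the block}. In this article we apply that observation to a matrix
with entries in an enveloping algebra, and obtain the stability theorem of
Kobayashi and Speh \cite[Thm.~2.5]{KS} for infinite-dimensional
representations.

Throughout, $n\ge 2$ and $(G,G')$ is one of the pairs
\[
 (GL(n,\R),GL(n-1,\R)),\qquad (U(p,q),U(p-1,q))\quad(p+q=n).
\]
We work in the Casselman--Wallach category $\M(G)$ of smooth admissible
Fr\'echet representations of moderate growth and finite length
\cite[Chap.~11]{Wa}, and write $\Irr(G)$ for its irreducible objects. A
\emph{symmetry breaking operator} from $\Pi\in\M(G)$ to $\pi\in\M(G')$ is a
continuous $G'$-homomorphism. These operators form a space
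$\Hom_{G'}(\Pi,\pi)$, whose dimension is the \emph{multiplicity}
$[\Pi|_{G'}:\pi]$.

Let $\Pi_\lambda$ run through a coherent family, and let $\pi$ have
infinitesimal character $\nu$. The stability theorem says that
$[\Pi_\lambda|_{G'}:\pi]$ does not change while $\lambda$ stays in its Weyl
chamber and crosses none of the \emph{fences} $\lambda_i=\nu_j$. This accounts
for the interleaving conditions in Weyl's law and in He's branching law for
discrete series \cite{He}.

The proof in \cite{KS} reduces the theorem to translations by one unit in one
coordinate. It then quotes two non-vanishing theorems of Harris, Kobayashi and
Speh \cite{HKS}, and passes from non-vanishing to equality of multiplicities by
the multiplicity-one theorem of Sun and Zhu \cite{SZ}. The method of
\cite{HKS} was recently extended to orthogonal pairs by Kobayashi \cite{K1},
and is explained for $\mathfrak{sl}_2$ in \cite{K2}. It rests on a
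\emph{universal scalar identity}: composing a symmetry breaking operator with
the projection onto a primary component multiplies it by a rational function of
$(\lambda,\nu)$, which has to be determined.

In Section~\ref{sec:stab} we prove the theorem without such an identity. We
keep the reduction to unit steps and the use of the $G'$-fixed vector
$e_n\in\C^n$ from these works. A symmetry breaking operator on
$\Pi_{\lambda+f_i}$ can be viewed as an eigenvector of the Casimir operator in
$\Hom_{G'}(\Pi_\lambda\otimes\C^n,\pi)$. Its last coordinate is a symmetry
breaking operator on $\Pi_\lambda$. If that coordinate vanishes, the other
coordinates form an eigenvector of the Casimir operator of $G'$, which forces
$\lambda_i+\frac12=\nu_j$ for some $j$. So, away from the fences, a step cannot
increase the multiplicity. The opposite step cannot increase it either, and the
theorem follows. We quote only two classical facts about tensoring with a
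finite-dimensional representation, due to Kostant and to Zuckerman. Both concern
a single group.

Section~\ref{sec:wall} is not needed for the stability theorem. It treats
translation to a wall, which cannot be reversed, and reproves the two
non-vanishing theorems and the vanishing theorem \cite[Thms.~2.1, 2.2 and
2.9]{KS}. Section~\ref{sec:rem} contains remarks and examples.

\medskip
\noindent\textbf{Notation:}\enspace
$\g=\mathfrak{gl}(n,\C)$ and $\g'=\mathfrak{gl}(n-1,\C)$, with matrix units
$E_{ab}$. The standard basis of $\Z^n$ is $f_1,\dots,f_n$, and that of $\C^n$
is $e_1,\dots,e_n$, ordered so that $G'$ fixes $e_n$ and preserves the span of
the others. We write $V_N^+=\C^N$ and $V_N^-=(\C^N)^\vee$, and we identify a
sign $\ep=\pm$ with $\pm1$. Finally,
$\R^n_>=\{x:x_1>\dots>x_n\}$ and $\R^n_\ge=\{x:x_1\ge\dots\ge x_n\}$.

\section{Stability of Multiplicities}\label{sec:stab}

\subsection{The Casimir Operator on a Tensor Product}

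Let $N$ be $n$ or $n-1$. The characters $\chi_\tau$ of the center
$\mathfrak Z$ of $U(\mathfrak{gl}(N,\C))$ are parametrized by
$\tau\in\C^N/\mathfrak S_N$, with the trivial module corresponding to
$\rho_N=(\frac{N-1}2,\dots,\frac{1-N}2)$. We denote by $P_\tau$ the primary
component for $\chi_\tau$.

\begin{fact}[Kostant {\cite[Thm.~5.1]{Ko}}; see also {\cite[Thm.~7.133]{KV}}]
\label{fact:Kostant}
Let $X$ be a $\mathfrak{gl}(N,\C)$-module with infinitesimal character $\tau$,
and $F$ an irreducible finite-dimensional module with weights
$\mu_1,\dots,\mu_d$. For every $z\in\mathfrak Z$, the product
$\prod_k(z-\chi_{\tau+\mu_k}(z))$ annihilates $X\otimes F$. In particular,
$X\otimes F$ is the direct sum of its primary components for the distinct
characters among the $\chi_{\tau+\mu_k}$.
\end{fact}

The Casimir element $C=\sum_{a,b\le N}E_{ab}E_{ba}$ satisfies
$\chi_\tau(C)=\sum_a\tau_a^2-|\rho_N|^2$, and it acts on $V_N^\pm$ by the scalar
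$N$. Put
\[
 \Omega_N:=\sum_{a,b\le N}E_{ab}\otimes E_{ba}.
\]
This tensor is invariant under $GL(N,\C)$. On $X\otimes V_N^\ep$ we have
$C=\chi_\tau(C)+N+2\Omega_N$, that is,
\begin{equation}\label{eqn:Cas}
 C-\chi_{\tau+\ep f_k}(C)=2\bigl(\Omega_N-\ep\tau_k+\tfrac{N-1}2\bigr).
\end{equation}
Taking $z=C$ in Fact~\ref{fact:Kostant} therefore gives the
\emph{characteristic identity} (cf.\ \cite{Gr,Go})
\begin{equation}\label{eqn:char}
 \prod_{k=1}^N\bigl(\Omega_N-\ep\tau_k+\tfrac{N-1}2\bigr)=0
 \qquad\text{on }X\otimes V_N^\ep .
\end{equation}

\subsection{An Injectivity Lemma}\label{subsec:inj}

Let $\Pi\in\M(G)$ and $\pi\in\M(G')$ have infinitesimal characters
$\lambda\in\C^n$ and $\nu\in\C^{n-1}$. Fix an index $i$ and a sign $\ep$, and
set $u:=\ep\lambda_i-\frac{n-1}2$. We consider the eigenspace
\[
 \mathcal S:=\{S\in\Hom_{G'}(\Pi\otimes V_n^\ep,\pi): S\circ\Omega_n=uS\}.
\]
For $S\in\mathcal S$, define $S_a(v):=S(v\otimes e_a)$, using the dual basis
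$e_a^\vee$ if $\ep=-$. Since $G'$ fixes $e_n$ and $e_n^\vee$, the last
coordinate $S_n$ belongs to $\Hom_{G'}(\Pi,\pi)$.

\begin{lemma}\label{lem:inj}
Assume that
\begin{equation}\label{eqn:off}
 \lambda_i+\tfrac\ep2\notin\{\nu_1,\dots,\nu_{n-1}\}.
\end{equation}
Then the map $\mathcal S\to\Hom_{G'}(\Pi,\pi)$, $S\mapsto S_n$, is injective.
\end{lemma}

\begin{proof}
Let $\ep=+$, suppose that $S_n=0$, and take $v\in\Pi$ and $a<n$. Because
$\Omega_n(v\otimes e_a)=\sum_{b\le n}E_{ab}v\otimes e_b$, the eigenvalue
equation reads
\[
 \sum_{b<n}S_b(E_{ab}v)=uS_a(v).
\]
For $b<n$, the operator $S$ commutes with $E_{ab}\in\g'$, and $E_{ab}e_b=e_a$.
Hence $E_{ab}S_b(v)=S_b(E_{ab}v)+S_a(v)$. Summing over $b<n$, we get
\begin{equation}\label{eqn:eig}
 \sum_{b<n}E_{ab}S_b(v)=(u+n-1)S_a(v)
 =\bigl(\lambda_i+\tfrac{n-1}2\bigr)S_a(v).
\end{equation}
On $\pi\otimes V_{n-1}^-$ we have
$\Omega_{n-1}(y\otimes e_b^\vee)=-\sum_{a<n}E_{ab}y\otimes e_a^\vee$. Thus
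\eqref{eqn:eig} says that the vector $w:=\sum_{b<n}S_b(v)\otimes e_b^\vee$
satisfies $\Omega_{n-1}w=-(\lambda_i+\frac{n-1}2)w$. The identity
\eqref{eqn:char} for $\pi\otimes V_{n-1}^-$ now gives
\[
 \prod_{j=1}^{n-1}\bigl(\nu_j-\lambda_i-\tfrac12\bigr)\,w=0 .
\]
By \eqref{eqn:off}, $w=0$. As $v$ was arbitrary, $S=0$.

This argument used only the actions of $\g$ and $\g'$. For $\ep=-$, twist all
modules by the automorphism $\sigma\colon E_{ab}\mapsto-E_{ba}$. It preserves
$\g'$ and $\Omega_n$, turns $V_n^-$ into $V_n^+$ via $e_a^\vee\mapsto e_a$, and
replaces $(\lambda,\nu)$ by $(-\lambda,-\nu)$. This reduces the assertion to
the case $\ep=+$.
\end{proof}

\begin{corollary}\label{cor:ineq}
Assume \eqref{eqn:off}. If $\Sigma\in\M(G)$ is a quotient of
$\Pi\otimes V_n^\ep$ with infinitesimal character $\lambda+\ep f_i$, then
\[
 [\Sigma|_{G'}:\pi]\le[\Pi|_{G'}:\pi].
\]
\end{corollary}

\begin{proof}
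By \eqref{eqn:Cas}, the quotient map $Q$ satisfies $Q\circ\Omega_n=uQ$. So
$T\mapsto T\circ Q$ embeds $\Hom_{G'}(\Sigma,\pi)$ in $\mathcal S$, and
Lemma~\ref{lem:inj} applies.
\end{proof}

\subsection{Coherent Families and Interleaving Patterns}

We call $\lambda\in\C^n$ \emph{strictly dominant} if
$\lambda_a-\lambda_b\notin\{0,-1,-2,\dots\}$ for all $a<b$. Every element of
$\R^n_>$ is strictly dominant.

A \emph{coherent family} on $\xi+\Z^n$ assigns to each $\lambda$ an element
$\Pi_\lambda$ of the Grothendieck group of $\M(G)$, with infinitesimal
character $\lambda$, in such a way that
$\Pi_\lambda\otimes F=\sum_\mu\Pi_{\lambda+\mu}$ for every finite-dimensional
rational representation $F$ of $GL(n,\C)$. The sum runs over the weights of
$F$, with multiplicity. The following standard result is what gives meaning to
the multiplicities in the stability theorem.

\begin{fact}[Translation principle, {\cite{Z}, \cite[Sects.~7.2--7.3]{V}}]
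\label{fact:Z}
Let $\Pi\in\Irr(G)$ have a strictly dominant infinitesimal character $\xi$.
There is a unique coherent family on $\xi+\Z^n$ with $\Pi_\xi=\Pi$. For every
strictly dominant $\lambda\in\xi+\Z^n$, the element $\Pi_\lambda$ is the class
of an irreducible representation, which we also denote by $\Pi_\lambda$.
\end{fact}

Let $\lambda\in\xi+\Z^n$ be strictly dominant. Its coordinates are distinct, so
$C$ takes distinct values on the characters $\lambda+\ep f_k$ $(1\le k\le n)$.
The relation $\Pi_\lambda\otimes V_n^\ep=\sum_k\Pi_{\lambda+\ep f_k}$ therefore
gives
\begin{equation}\label{eqn:prim}
 P_{\lambda+\ep f_i}(\Pi_\lambda\otimes V_n^\ep)=\Pi_{\lambda+\ep f_i}
\end{equation}
in the Grothendieck group. If $\lambda+\ep f_i$ is strictly dominant too, the
right-hand side is irreducible, so \eqref{eqn:prim} is an isomorphism of
representations. In that case $\Pi_{\lambda+\ep f_i}$ is a direct summand, and
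hence a quotient, of $\Pi_\lambda\otimes V_n^\ep$.

Following \cite[Def.~2.3]{KS}, an \emph{interleaving pattern} $D$ in
$\R^n_>\times\R^{n-1}_\ge$ is an ordering of the coordinates
$x_1,\dots,x_n,y_1,\dots,y_{n-1}$ that extends the given orderings of the $x_i$
and of the $y_j$. Weak inequalities and equalities may be allowed. We use only
one property: if $(\xi,\nu)$ and $(\lambda,\nu)$ both satisfy $D$, then no
$\nu_j$ lies strictly between $\xi_i$ and $\lambda_i$.

\subsection{The Stability Theorem}

\begin{theorem}[Stability Theorem]\label{thm:main}
Let $\Pi\in\Irr(G)$ have a strictly dominant infinitesimal character $\xi$, and
let $\{\Pi_\lambda\}$ be the coherent family with $\Pi_\xi=\Pi$. Let
$\pi\in\M(G')$ have infinitesimal character $\nu$. Suppose that
$\lambda\in\xi+\Z^n$ is strictly dominant and that, for all $i$ and $j$,
\begin{equation}\label{eqn:fence}
 \nu_j\notin[\xi_i,\lambda_i]\cap\bigl(\xi_i+\tfrac12+\Z\bigr),
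\end{equation}
where $[\xi_i,\lambda_i]\subset\C$ is the line segment joining the two points.
Then
\[
 [\Pi|_{G'}:\pi]=[\Pi_\lambda|_{G'}:\pi].
\]
In particular, this equality holds whenever $\lambda\in\xi+\Z^n$ and the pairs
$(\xi,\nu)$ and $(\lambda,\nu)$ satisfy the same interleaving pattern in
$\R^n_>\times\R^{n-1}_\ge$.
\end{theorem}

\begin{remark}
The last sentence contains \cite[Thm.~2.5]{KS}, where it is assumed in addition
that $\pi$ is irreducible and that $\xi_i-\xi_{i+1}\ge1$.
\end{remark}

We join $\xi$ to $\lambda$ by unit steps, as in \cite[Lem.~2.7]{KS}.

\begin{lemma}\label{lem:path}
Let $\xi$ and $\lambda\in\xi+\Z^n$ be strictly dominant. They can be joined by
steps $\pm f_i$ through strictly dominant points $\kappa$ such that
$\kappa_a\in[\xi_a,\lambda_a]$ for all $a$.
\end{lemma}

\begin{proof}
Order each coset of $\Z$ in $\C$ in the obvious way, and put
$\mu_a:=\max(\xi_a,\lambda_a)$. Then $\mu$ is strictly dominant. Start from
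$\kappa=\xi$ or $\kappa=\lambda$. As long as $\kappa\ne\mu$, add $f_i$ to
$\kappa$, where $i$ is the first index with $\kappa_i<\mu_i$. This preserves
strict dominance: if $a<i$ and $\kappa_a-\kappa_i\in\Z$, then
$\kappa_a=\mu_a>\mu_i\ge\kappa_i+1$, and the inequalities with later
coordinates only improve. Both paths end at $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$ and $\kappa+f_i$ be adjacent points on the path of
Lemma~\ref{lem:path}. By \eqref{eqn:fence}, the number
\[
 \kappa_i+\tfrac12=(\kappa_i+1)-\tfrac12
\]
is none of the $\nu_j$. This is condition \eqref{eqn:off}, both for the step up
from $\kappa$ and for the step down from $\kappa+f_i$. By \eqref{eqn:prim},
$\Pi_{\kappa+f_i}$ is a quotient of $\Pi_\kappa\otimes V_n^+$, and $\Pi_\kappa$
is a quotient of $\Pi_{\kappa+f_i}\otimes V_n^-$. Two applications of
Corollary~\ref{cor:ineq} give
\[
 [\Pi_{\kappa+f_i}|_{G'}:\pi]\le[\Pi_\kappa|_{G'}:\pi]
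 \le[\Pi_{\kappa+f_i}|_{G'}:\pi].
\]
Hence the multiplicity is constant along the path.

For the last assertion, note that a point of
$[\xi_i,\lambda_i]\cap(\xi_i+\frac12+\Z)$ lies strictly between $\xi_i$ and
$\lambda_i$. So a common interleaving pattern implies \eqref{eqn:fence}.
\end{proof}

\section{Translation to a Wall and the Vanishing Theorem}\label{sec:wall}

A step onto a wall may annihilate a representation, so it cannot be undone. To
treat such steps we show that the map in Lemma~\ref{lem:inj} is also
surjective.

\subsection{A Single Step with Arbitrary Infinitesimal Character}

\begin{theorem}\label{thm:step}
Let $\Pi\in\M(G)$ and $\pi\in\M(G')$ have infinitesimal characters $\lambda$
and $\nu$ satisfying \eqref{eqn:off}, and put
$\Sigma:=P_{\lambda+\ep f_i}(\Pi\otimes V_n^\ep)$. Then
\[
 \Hom_{G'}(\Sigma,\pi)\ne0\iff\Hom_{G'}(\Pi,\pi)\ne0 .
\]
If $\mathfrak Z$ acts on $\Sigma$ by scalars, the two spaces are isomorphic.
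\end{theorem}

This contains the theorems of \cite{HKS} quoted as \cite[Thms.~2.1 and
2.2]{KS}. The equivalence does not need their hypothesis that generalized
eigenspaces are eigenspaces. The proof uses the following classical result.

\begin{fact}[Capelli \cite{Ca}; see \cite{U}, {\cite[Sect.~7.1]{Mo}}]
\label{fact:Cap}
The polynomial
\[
 c_N(t):=\sum_{s\in\mathfrak S_N}\operatorname{sgn}(s)
 \prod_{a=1}^N\bigl((t+N-a)\delta_{a,s(a)}-E_{a,s(a)}\bigr),
\]
with factors ordered from left to right, has coefficients in $\mathfrak Z$, and
$\chi_\tau(c_N(t))=\prod_{k=1}^N(t-\tau_k+\frac{N-1}2)$.
\end{fact}

Here $c_N(t)$ is the image under $\sigma$ of the usual column determinant. Its
cofactor expansion is also known (the comatrix identity, see \cite{Mo}). We
include the short proof by exterior calculus, in the manner of \cite{U}.

\begin{lemma}\label{lem:cof}
There are $M_1(t),\dots,M_n(t)\in U(\g)[t]$ such that $M_n(t)=c_{n-1}(t+1)$ and
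\begin{equation}\label{eqn:cof}
 \sum_{b=1}^nM_b(t)\,(t\delta_{ab}-E_{ab})=\delta_{an}\,c_n(t)
 \qquad(1\le a\le n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_n$ be anticommuting variables that commute with $U(\g)$.
Put $\eta_a:=\sum_b\psi_bE_{ab}$ and $\omega_a(t):=t\psi_a-\eta_a$. Then
\[
 \eta_a\eta_c+\eta_c\eta_a=\sum_{b,d}\psi_b\psi_d[E_{ab},E_{cd}]
 =\psi_a\eta_c+\psi_c\eta_a ,
\]
whence $\omega_a(t+1)\omega_c(t)=-\omega_c(t+1)\omega_a(t)$. Set
$\Psi:=\psi_1\cdots\psi_n$ and
\[
 \Phi:=\omega_1(t+n-1)\,\omega_2(t+n-2)\cdots\omega_{n-1}(t+1).
\]
For $a<n$, the product $\Phi\,\omega_a(t)$ is alternating in its indices and
has a repeated one, so it is zero. For $a=n$, it equals $c_n(t)\Psi$. Defining
$M_b(t)$ by $\Phi\psi_b=M_b(t)\Psi$, we obtain \eqref{eqn:cof}. Multiplication
by $\psi_n$ removes the terms of $\Phi$ that contain $\psi_n$, so
$M_n(t)=c_{n-1}(t+1)$.
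\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We retain the notation of Section~\ref{subsec:inj}, and first let $\ep=+$.
Define maps $M(t)$ and $\operatorname{pr}$ from $\Pi\otimes V_n^+$ to $\Pi$ by
\[
 M(t)(v\otimes e_b):=M_b(t)v,\qquad
 \operatorname{pr}(v\otimes e_b):=\delta_{bn}v .
\]
By \eqref{eqn:cof} and Fact~\ref{fact:Cap},
\begin{equation}\label{eqn:M}
 M(t)\circ(t-\Omega_n)
 =\prod_{k=1}^n\bigl(t-\lambda_k+\tfrac{n-1}2\bigr)\operatorname{pr}.
\end{equation}
Comparing powers of $t$ from the top down, we see that every coefficient of
$M(t)$ is $\operatorname{pr}$ composed with a polynomial in $\Omega_n$. Hence
$M(u)$ is a continuous $G'$-homomorphism. The right-hand side of \eqref{eqn:M}
vanishes at $t=u$, so $S:=T\circ M(u)$ lies in $\mathcal S$ for every
$T\in\Hom_{G'}(\Pi,\pi)$. Its last coordinate is
\[
 S_n=T\circ c_{n-1}(u+1)
 =\prod_{j=1}^{n-1}\bigl(\lambda_i+\tfrac12-\nu_j\bigr)\,T .
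\]
The scalar is non-zero by \eqref{eqn:off}. Together with Lemma~\ref{lem:inj},
this proves that $\mathcal S\simeq\Hom_{G'}(\Pi,\pi)$. For $\ep=-$, use
$\sigma(M_b(t))$ in place of $M_b(t)$ and $e_b^\vee$ in place of $e_b$. Then
\eqref{eqn:M} holds with $-\lambda$ in place of $\lambda$, and the same
argument applies with the scalar $\prod_j(\nu_j-\lambda_i+\frac12)$.

The characters $\lambda+\ep f_k$ and $\lambda+\ep f_i$ agree exactly when
$\lambda_k=\lambda_i$. By Fact~\ref{fact:Kostant} and \eqref{eqn:Cas}, the
operator $\Omega_n-u$ is therefore nilpotent on $\Sigma$ and invertible on the
other primary components. So $\mathcal S$ is the kernel of the nilpotent
endomorphism $S\mapsto S\circ(\Omega_n-u)$ of $\Hom_{G'}(\Sigma,\pi)$. That
kernel is non-zero if and only if the whole space is. If $\mathfrak Z$ acts on
$\Sigma$ by scalars, the endomorphism is zero.
\end{proof}

\subsection{The Vanishing Theorem}

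Let $\Pi$, $\xi$, $\pi$ and $\nu$ be as in Theorem~\ref{thm:main}, and suppose
that $\xi_i-\xi_{i+1}$ is a positive integer. As in \cite[Def.~2.8]{KS}, the
root $f_i-f_{i+1}$ belongs to the \emph{$\tau$-invariant} of $\Pi$ if
$\Pi_\mu=0$ for all $\mu\in\xi+\Z^n$ with $\mu_i=\mu_{i+1}$.

\begin{theorem}[Vanishing Theorem]\label{thm:van}
If $f_i-f_{i+1}$ belongs to the $\tau$-invariant of $\Pi$, and no $\nu_j$ lies
in $\{\xi_{i+1}+\frac12,\xi_{i+1}+\frac32,\dots,\xi_i-\frac12\}$, then
$[\Pi|_{G'}:\pi]=0$.
\end{theorem}

The hypothesis on $\nu$ holds when $\xi_i$ and $\xi_{i+1}$ are adjacent in the
interleaving pattern of $(\xi,\nu)$, which is the case of \cite[Thm.~2.9]{KS}.

\begin{proof}
Let $\lambda$ be obtained from $\xi$ by raising $\xi_{i+1}$ to $\xi_i-1$. It is
strictly dominant, and Theorem~\ref{thm:main} gives
$[\Pi|_{G'}:\pi]=[\Pi_\lambda|_{G'}:\pi]$. By \eqref{eqn:prim} and the
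assumption on the $\tau$-invariant,
$P_{\lambda+f_{i+1}}(\Pi_\lambda\otimes V_n^+)=0$. Since
$\lambda_{i+1}+\frac12=\xi_i-\frac12$ is none of the $\nu_j$,
Theorem~\ref{thm:step} shows that $[\Pi_\lambda|_{G'}:\pi]=0$.
\end{proof}

\section{Remarks and Examples}\label{sec:rem}

\subsection{Crossing and Jumping Fences}

The value excluded in \eqref{eqn:off} is a real obstruction.

\begin{example}
Let $(G,G')=(U(2),U(1))$. Let $\Pi_\lambda$ have highest weight $(m,0)$ with
$m\ge0$, so that $\lambda=(m+\frac12,-\frac12)$, and let $\pi$ be the character
$z\mapsto z^{m+1}$. Then $\nu_1=\lambda_1+\frac12$, and the multiplicity rises
from $0$ to $1$ in the step from $\lambda$ to $\lambda+f_1$.
\end{example}

On the other hand, condition \eqref{eqn:fence} is empty for the pairs $(i,j)$
with $\nu_j-\xi_i\notin\frac12+\Z$, so the corresponding fences may be crossed
freely. This is the phenomenon called \emph{jumping fences} in
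\cite[Sect.~7.4]{KS}. Kobayashi's theorem for orthogonal pairs
\cite[Thm.~3.1]{K1} is formulated with the same half-integrality condition, and
refinements for the general linear case are announced there. Our contribution
is the proof, rather than the wider range of parameters.

\subsection{The Role of Irreducibility}

In Theorem~\ref{thm:main}, Fact~\ref{fact:Z} serves only to show that adjacent
members of the family have infinitesimal characters and are quotients of each
other's tensor products with $V_n^\pm$. The proof applies to any family in
$\M(G)$ with this property, irreducible or not, such as the analogues for $G$
of the reduced coherent families of \cite{K1}. It compares the spaces of
symmetry breaking operators by injections in both directions, so it needs no
prior bound on their dimensions.

\end{document}
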